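# Global stability of combustion fronts in hydraulically resistant porous media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the model of pressure-driven combustion in a porous medium, with a reaction rate that jumps at the ignition temperature. We prove that the traveling front attracts large front-like initial data exponentially fast, with no spectral hypothesis. For specific heat ratios $1<\gamma\le3$ and stepwise kinetics this holds exactly when $T_{ign}<\frac12(1-\gamma^{-1})$. For the cut-off Arrhenius rate it holds at every Zeldovich number if $T_{ign}$ is small enough. A sufficiently long hot spot generates two such fronts.

**Key words.** traveling waves, combustion fronts, global stability, ignition temperature, partly parabolic systems

## 1. Introduction

This paper concerns the formation of a traveling front in a model of combustion in highly resistant porous media [1]. A flame starts from a hot region that bears little resemblance to a front. One therefore wants to know whether the front attracts such data, as well as whether it survives small disturbances. For scalar equations this is settled with the comparison principle [5]. The model considered here is a partly parabolic system that has no such principle.

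The stability of the front was studied by Ghazaryan, Lafortune and McLarnan [7]. They smoothed the discontinuous reaction rate and found numerically that, for some parameters, the Evans function has no unstable zeros. Assuming this, they deduced from [9] that small perturbations decay in an exponentially weighted norm.

We prove a global and unconditional result, Theorem 8.1, for the discontinuous rate itself. It applies to all rates close to a step when $T_{ign}<\frac12(1-\gamma^{-1})$, and to the Arrhenius rate when $T_{ign}$ is small. The constant $\frac12$ cannot be increased for any rate. To our knowledge, convergence from large data has not been proved before for this model.

Our strategy is to treat the time at which each point ignites as the unknown. We show that the ignition interface cannot stall, and that its speed eventually exceeds an explicit constant. Above that speed, the ignition times satisfy a renewal equation with a positive kernel and a small error. This positivity replaces the comparison principle. The use of heat potentials is classical in free boundary problems [6], and the last step is a variant of the renewal theorem [4].

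Sections 2–5 describe the model and the front. Sections 6 and 7 contain the speed bound and the renewal equation. The main theorem is proved in Section 8 and extended to hot spots in Section 9. Inequalities for the kernels are collected in the Appendix.

## 2. Background

When thermal and molecular diffusion are neglected, the model of [1] reads

$$T_t-(1-\gamma^{-1})P_t=YF(T),\qquad P_t-T_t=P_{xx},\qquad Y_t=-\gamma YF(T).\tag{2.1}$$

Here $T$, $P$ and $Y$ are the temperature, pressure and fuel concentration. The rate $F$ vanishes for $T<T_{ign}$ and is positive, nondecreasing and Lipschitz for $T\ge T_{ign}$. Initiation of combustion is usually modeled by the data

$$P(x,0)=0,\qquad Y(x,0)=1,\qquad T(x,0)=T_0(x)\ge0.\tag{2.2}$$

Gordon, Kamin and Sivashinsky [11] proved that, for $0<T_{ign}<1-\gamma^{-1}$, there is a front connecting $(T,P,Y)=(1,1,0)$ to $(0,0,1)$. Its speed is unique and its profile is unique up to translation. Gordon [10] showed, for a version of the model, that data of small support quench and data of large support propagate. The analysis of [7] was carried over in [8] to positive diffusivities with a special Lewis number.

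Stepwise kinetics has been studied in the thermo-diffusive setting [2]. For large Lewis numbers, Brauner, Lorenzi and Zhang [3] proved local stability in a range of ignition temperatures, and a Hopf bifurcation near the value $6/7$. The stability results of [3, 7, 8] all concern small perturbations.

## 3. Reduced system

Set $h=1-\gamma^{-1}$, $u=P$ and $v=1-Y$. As observed in [7], the quantity $W=T-hu-(1-h)v$ does not depend on time. We rescale $t$ by $\gamma F(T_{ign})$ and $x$ by $F(T_{ign})^{1/2}$, and divide $F$ by $F(T_{ign})$. Then $F(T_{ign})=1$ and

$$u_t=u_{xx}+r,\qquad v_t=r,\qquad r=YF(T),\qquad T=W(x)+hu+(1-h)v.\tag{3.1}$$

Solutions are understood in the integral sense. We write

$$\theta=T_{ign}/h,\qquad \alpha=(\tfrac12-\theta)_+ .$$

Bounded measurable data with $0\le Y_0\le1$ are called *front-like* if, for some $L,\beta,C>0$:

- **(A1)** $W\ge0$, $P_0\ge0$, $P_0\in W^{2,\infty}(\mathbb R)$, and $P_0''+P_0\ge-\alpha/2$.
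- **(A2)** $Y_0=1$, $W=0$ and $P_0\le Ce^{-\beta x}$ for $x\ge L$.
- **(A3)** $T_0\ge T_{ign}$ for $x\le-L$, and $\liminf_{x\to-\infty}(P_0+Y_0)\ge1$.

This class contains all data (2.2) with $T_0\ge T_{ign}$ far to the left and $T_0=0$ far to the right. Neither monotonicity nor closeness to the front is required.

The *ignition time* is $\tau(x)=\inf\{t\ge0:T(x,t)\ge T_{ign}\}$, and $\chi$ denotes the indicator function of $\{t\ge\tau(x)\}$. A solution is *without extinction* if $T(x,t)\ge T_{ign}$ for all $t\ge\tau(x)$, for almost every $x$. Since $F$ is discontinuous, we do not assert uniqueness. We prove that solutions without extinction exist and that all of them converge.

## 4. Form of the discontinuous term

Write $F(T)=\mathbf 1_{\{T\ge T_{ign}\}}+g(T)$, where $g$ is Lipschitz and vanishes for $T\le T_{ign}$. We assume that

$$0\le g\le\Lambda,\qquad 0\le(1+T)g'(T)\le\Lambda\quad(T\ge0),$$

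and put $M=1+\Lambda$. Stepwise kinetics is the case $\Lambda=0$. The Arrhenius rate of [7],

$$F(T)\propto\exp\Big(Z\,\frac{T-h}{\sigma+(1-\sigma)T}\Big),\qquad T\ge T_{ign},\tag{4.1}$$

satisfies the assumption with $\Lambda=Z'e^{Z'}$, where $Z'=Z/\min(\sigma,1-\sigma)^2$. This value is independent of $T_{ign}$ and $h$.

We fix $\theta_0<\frac12$ and $\Lambda_0\ge0$, and put $\alpha_0=\frac12-\theta_0$ and $M_0=1+\Lambda_0$. Our standing hypothesis is

$$1<\gamma\le3,\qquad 0<\theta\le\theta_0,\qquad\Lambda\le\Lambda_0,\qquad\Lambda\theta\le\varepsilon_0.\tag{H}$$

The number $\varepsilon_0>0$ will be reduced finitely many times and depends only on $\theta_0$ and $\Lambda_0$. The constants $C,\beta,\nu>0$ may depend on the solution and may change from line to line.

## 5. Front solution

Let $(u,v)=(U,V)(\xi)$, $\xi=x-ct$, be the front of [11]. It has $W=0$ and $U'=c(V-U)$, so

$$U(\xi)=\int_0^\infty ce^{-cz}V(\xi-z)\,dz.$$

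Hence $U$, $V$ and $T$ are nonincreasing. We place the ignition point at $\xi=0$, so that $V=0$ and $U=\theta e^{-c\xi}$ for $\xi\ge0$.

For $\xi\le0$ we have $e^{-Mz/c}\le Y(\xi-z)/Y(\xi)\le e^{-z/c}$. Inserting this into $U(0)=\theta$ gives

$$1<\frac{1-\theta}{\theta}\le c^2\le M\,\frac{1-\theta}{\theta}.\tag{5.1}$$

For $\xi<0$, the same bounds give $U\ge(1+c^2)^{-1}$ and

$$U''=\int_0^\infty ce^{-cz}r(\xi-z)\,dz-r(\xi)\ge-\frac{M^2}{1+c^2}.$$

Thus $U''+U\ge-(M^2-1)\theta$. Under (H), the front itself is front-like, and it satisfies the last inequality in (A1) with room to spare.

## 6. Integral formulation

### 6.1. Heat potentials

Let $G(z,a)=(4\pi a)^{-1/2}e^{-z^2/4a}$ for $a>0$, and $G=0$ for $a\le0$. Let $S(t)$ be the heat semigroup, and let $*$ denote convolution over $\mathbb R\times(0,t)$. For $\lambda\ge0$ put

$$K^\lambda(z,a)=\int_0^ae^{-\lambda(a-s)}G(z,s)\,ds,\qquad K=K^1.$$

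We write $K(t)v_0$ for spatial convolution with $K(\cdot,t)$. For $z>0$ let $\zeta=z/2a$ and $k=-K_z$. Then

$$K_a=G-K=-k_z,\qquad k_a=\zeta G-k,\qquad k(0+,a)=\tfrac12e^{-a}.\tag{6.1}$$

By (10.1) below and scaling,

$$K^\lambda\le\min(2a,2/\lambda)\,G,\qquad |K_a|\le G.\tag{6.2}$$

The formula $K_a=e^{-a}G(z,a)+\int_0^ae^{-s}\big(G(z,a)-G(z,a-s)\big)ds$ also shows that the $L^1(dz)$ norms of $K_a$ and $K_{aa}$ are $O(1/a)$.

Put $n=Yg(T)$ and $m=r+v$. For a solution without extinction, $m=\chi+(1-\chi)v_0+n$. Since $v_t+v=m$,

$$v=e^{-t}v_0+\int_0^te^{-(t-s)}m\,ds,\qquad u=S(t)u_0-K(t)v_0+K_a*m.\tag{6.3}$$

### 6.2. Irreversibility of ignition

**Lemma 6.1.** *Under* (H) *and* (A1), *there is a global solution without extinction. Every such solution satisfies*

$$n_t\ge-\Lambda_1r,\qquad \Lambda_1:=3\Lambda M^2.\tag{6.4}$$

*Proof.* Consider first the modified problem in which ignition is irreversible by definition:

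$$r=r[u,v]=\chi[u]\,(1-v)(1+g(T)).$$

Here $\chi[u](x,t)=1$ if $W+hu(x,s)+(1-h)v_0\ge T_{ign}$ for some $s\le t$, and $\chi[u]=0$ otherwise.

The function $\tilde m=Mv+r[u,v]$ lies in $[0,M]$ and is nondecreasing in $u$ and in $v\in[0,1]$. Conversely, $(u,v)$ is recovered from $\tilde m$ as in (6.3), with $e^{-Mt}$ and $K^M$ in place of $e^{-t}$ and $K$. By (6.2), $K^M_a=G-MK^M\ge0$ for $a\le1/(2M)$.

On the time interval $[0,1/(2M)]$, iteration from $\tilde m\equiv M$ is therefore decreasing. By Dini's theorem, $\chi[u]$ passes to the limit, so the limit is a solution. Repeating this step gives a global solution. Every solution without extinction also solves the modified problem.

For any solution of the modified problem, $u_t$ is uniformly locally in $L^p$ for all $p<\infty$. Moreover,

$$u_t=S(t)\big(u_0''+r(0)\big)+G*r_t,\qquad r_t+r=(1-v_0)\chi_t+n_t,\tag{6.5}$$

where $\chi_t\ge0$ and $n_t=-rg+Yg'(T)\big(hu_t+(1-h)r\big)$. Hence $u_t^-\le C+C\,G*u_t^-$ on bounded time intervals, and $u_t^-$ is bounded there.

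Fix such an interval and let $N=\operatorname{ess\,sup}u_t^-/(1+u)$ on it. We have $h(1+u)\le1+T$ and $\chi Y\le r$. Therefore

$$n_t\ge-\Lambda(1+N)r,\qquad r_t\ge-(M+\Lambda N)r.$$

Let $a_0=1/(2M^2)$. For $t>a_0$, restart Duhamel's formula at time $t-a_0$ and use $G_a\ge-G/2a$. This gives

$$u_t\ge-\frac{u}{2a_0}-(M+\Lambda N)Ma_0\ge-M^2u-\frac{1+N}2.$$

For $t\le a_0$, (6.5) and (A1) give $u_t\ge-u-\frac14-\frac{1+N}2$. Thus $N\le M^2+\frac12$, which proves (6.4).

By (6.4), (6.5) and (A1), we now have $u_t\ge-(1+\Lambda_1)u-\alpha/2$. At an ignited point where $T\le T_{ign}$, we have $r=1-v$ and $hu\le T_{ign}-(1-h)v$. Consequently

$$T_t=hu_t+(1-h)(1-v)\ge1-h-(1+\Lambda_1)T_{ign}-\frac{h\alpha}2\ge h\Big(\frac\alpha2-\Lambda_1\theta\Big)>0.$$

Here we used $1-h\ge h/2$, which is the condition $\gamma\le3$. So $T$ cannot fall below $T_{ign}$ after ignition, and the modified solution solves (3.1). ∎

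### 6.3. Bound on the speed of the interface

From now on the data are front-like and the solution is without extinction. Enlarge $L$ so that $u_0\le\theta/2$ on $[L,\infty)$. A point $x>L$ ignites when $u(x,\cdot)$ first reaches $\theta$. The *ignition interface* is

$$X(t)=\sup\big(\{L\}\cup\{x>L:\tau(x)<t\}\big).$$

It is nondecreasing and left-continuous.

**Lemma 6.2.** *The function $\tau$ is nondecreasing on $(L,\infty)$, and $X(t)\le C(1+t)$. There is $t_L$ such that $\tau<t_L$ on $(-\infty,L+1]$.*

*Proof.* Let $x'>L$. Until some point of $[x',\infty)$ ignites, $u$ solves the heat equation there. By the maximum principle and the uniform continuity of $u$, no point of $(x',\infty)$ ignites before $x'$ does.

Let $\bar u=Ae^{-\beta(x-c't)}$, with $\beta c'-\beta^2=M/\theta$ and $A$ large. Put $\phi(t)=\sup_{x,\,s\le t}(u-\bar u)_+$. Then $r\le(M/\theta)(\bar u+\phi)$, so $\phi(t)\le(M/\theta)\int_0^t\phi$. Hence $u\le\bar u$, which gives the bound on $X$.

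For $x\le-L$ we have $r\le Me^{-t}$ and $\int_0^\infty r\,dt=Y_0$. Therefore

$$u\ge S(t)\big(u_0+Y_0\mathbf 1_{\{x\le-L\}}\big)-C/t.\tag{6.6}$$

By (A3), $\liminf_{t\to\infty}u\ge\frac12>\theta$ locally uniformly. This proves the last assertion. ∎

**Proposition 6.3.** *Let $\rho=\alpha_0/(2\sqrt{2M_0})$ and $c_1=\max\{\frac12,\rho\theta^{-1/2}\}$. There is $t_1>t_L$ such that $X(t)-c_1t$ is nondecreasing for $t\ge t_1$.*

*Proof.* **Step 1: comparison with stepwise kinetics.** Let $\tau^*=0$ on $(-\infty,L]$ and $\tau^*=\tau$ elsewhere. Define

$$\chi^*=\mathbf 1_{\{t\ge\tau^*\}},\qquad r^*=\chi^*e^{-(t-\tau^*)},\qquad u^*=G*r^*=K_a*\chi^*,$$

$$w^*=u^*_t+u^*=\int_{\mathbb R}G\big(x-x',t-\tau^*(x')\big)\,dx'.$$

By Fatou's lemma, $w^*$ is lower semicontinuous. By (6.3), $u=u^*+K_a*n+E$, where

$$E=S(t)(u_0-v_0)+K_a(t)v_0+K_a*b,\qquad b=-(1-\chi)(1-v_0)\mathbf 1_{\{x\le L\}}.$$

The function $b$ vanishes for $t\ge t_L$. Together with (A2) and (A3), this gives $E\ge-o(1)$ and $E_t=o(1)$ as $t\to\infty$, uniformly in $x$.

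Next, $0\le n\le\Lambda r$ implies $|K_a*n|\le\Lambda u$. By (6.4),

$$\partial_t(K_a*n)=S(t)n(0)+G*n_t-K_a*n\ge-(\Lambda_1+\Lambda)u.$$

Therefore

$$u^*\le(1+\Lambda)u+o(1),\qquad u_t\ge w^*-u^*-(\Lambda_1+\Lambda)u-o(1).\tag{6.7}$$

Put $\varepsilon=(\Lambda_1+\Lambda)\theta$, and choose $\varepsilon_0$ so that $8\varepsilon\le\alpha_0$.

**Step 2: the interface does not stall.** We use the identity

$$d\big[\tfrac12\operatorname{erf}(z/2\sqrt a)\big]=G\,dz-\zeta G\,da.$$

Let $a(z)>0$ be bounded and nondecreasing, with $z/\sqrt{a(z)}\to0$ as $z\to0$. Let $z(a)$ be its generalized inverse. Integrating along the completed graph gives

$$\int_0^\infty G(z,a(z))\,dz=\frac12+\int_0^\infty(\zeta G)(z(a),a)\,da.\tag{6.8}$$

Taking $a(z)=t-\tau^*(x-z)$, we obtain $w^*(x,t)\ge\frac12$ whenever $x>L$ and $t>\tau(x)$.

At such points, if $u\le\theta$, (6.7) gives $u_t\ge\frac34\alpha_0-o(1)$ almost everywhere. After a further time $2\theta/\alpha_0$, it follows that

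$$u(x,t)\ge\theta\ \text{ for }L<x\le X(t),\qquad u(X(t),t)=\theta.\tag{6.9}$$

**Step 3: contact points.** Call $\mu\ge0$ *admissible* if $X(t)-\mu t$ is eventually nondecreasing. Suppose that $\mu'$ is not admissible. Minimize the lower semicontinuous function $X(t)-\mu't$ over intervals on which it has a net decrease. This yields arbitrarily large times $t$ for which

$$z(a):=X(t)-X(t-a)\le\mu'a\quad\text{for all small }a>0.$$

We call $(X(t),t)$ a contact point, and set $z(a)=\infty$ for $a\ge t$. At a contact point let $J=-u_x$, $J^*=-u_x^*$ and

$$Q=w^*-u^*-\varepsilon-\mu'J.$$

We claim that

$$\limsup Q\le0\quad\text{along contact points}.\tag{6.10}$$

Otherwise, (6.7) and the lower semicontinuity of $w^*$ give $u_t+\mu'u_x>0$ almost everywhere near some late contact point. Then $u(X(t)-\mu'a,t-a)<\theta$ for small $a$. This contradicts (6.9), because $X(t)-\mu'a\le X(t-a)$.

By (6.1) and (6.8), at a contact point

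$$u^*=\int_0^\infty k\,da,\qquad w^*=\frac12+\int_0^\infty\zeta G\,da,\qquad J^*=\int_0^\infty K_a\,da,\tag{6.11}$$

with the integrands evaluated at $(z(a),a)$.

**Step 4: a first bound.** All sources lie to the left of a contact point, so $J=\iint\zeta G\,r+o(1)$. Splitting the integral at $\zeta=\zeta_0$ gives

$$\iint\zeta G\,r\le\zeta_0\,G*r+M\int_0^\infty G(2a\zeta_0,a)\,da\le\zeta_0\theta+\frac M{2\zeta_0}.$$

Hence $J\le\sqrt{2M\theta}+o(1)$. In the same way, $J^*\le\sqrt{2u^*}\le1+o(1)$.

For $\mu'=\rho\theta^{-1/2}$ we obtain $Q\ge\frac34\alpha_0-\frac12\alpha_0-o(1)$, contrary to (6.10). So this speed is admissible.

**Step 5: improvement to $\frac12$.** We may assume $\rho\theta^{-1/2}<\frac12$, so that $\Lambda\le\varepsilon_0/(4\rho^2)$. Suppose that $\frac12$ is not admissible. Then there are an admissible $\mu\le\frac12$ and a non-admissible $\mu'$ with $\mu'-\mu$ arbitrarily small.

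At contact points for $\mu'$, we have $z(a)\ge\mu a$ except on an interval $(t-C,t)$. The kernels in (6.11) tend to zero uniformly in $z$ as $a\to\infty$. So replacing $z(a)$ by $\max\{z(a),\mu a\}$ changes the integrals by $o(1)$. Lemma 10.2 then gives

$$w^*-u^*-\mu J^*\ge(1-\mu)\big(\tfrac12-u^*\big)-o(1)\ge\tfrac12(\alpha_0-\varepsilon)-o(1).$$

We have $r\le Mr^*$ for $x>L$, and $r\le Ce^{-t}$ for $x\le L$. Hence $J\le MJ^*+o(1)$, and

$$Q\ge\tfrac12(\alpha_0-\varepsilon)-\varepsilon-(\mu'M-\mu)-o(1).$$

Since $\mu'M-\mu\le M(\mu'-\mu)+\Lambda/2$, this contradicts (6.10) when $\varepsilon_0$ and $\mu'-\mu$ are small. ∎

## 7. Ignition times

**Proposition 7.1.** *The function $d(x)=\tau(x)-x/c$ converges exponentially as $x\to\infty$.*

*Proof.* By (5.1), $\rho M_0^{-1/2}\le c_1/c\le1$. Put $x_1=X(t_1)$. Take $x_0$ large, and let $t_0=\tau(x_0)$. By Lemma 6.2 and Proposition 6.3, $t_0$ is comparable to $x_0$.

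We use the coordinates $z=x_0-x$ and $a=t_0-t$. Let $z_1=c_1(t_0-t_1)$, so that $x_0-z_1\ge x_1$. For $0<z<z_1$,

$$0\le a(z):=\tau(x_0)-\tau(x_0-z)\le z/c_1,\qquad a(z)-z/c=d(x_0)-d(x_0-z).\tag{7.1}$$

Let bars denote the translate of the front that ignites $x_0$ at time $t_0$. Put $p=u-\bar u$, $q=v-\bar v$ and $\eta=m-\bar m$. By (6.3),

$$p=p^0+K_a*\eta,\qquad p^0=S(t)p(0)-K(t)q(0),\qquad p(x_0,t_0)=0.\tag{7.2}$$

In the *near zone* $z<z_1$ we have $q(0)=0$, $\eta=(\chi-\bar\chi)+(n-\bar n)$, and

$$|n-\bar n|\le\Lambda|p|+2\Lambda|q|.\tag{7.3}$$

In this zone, $\eta$ and $n-\bar n$ vanish outside $\Omega=\{c_1a\le z<z_1\}$.

**The nonlinear term.** Let $\lambda=c_1^2/8$ and

$$\|f\|=\int_0^{t_0}\!\!\int_{\mathbb R}G(z,a)e^{\lambda a}|f|\,dz\,da.$$

The semigroup property of $G$ and (6.2) give

$$\|K_a*\eta\|\le\lambda^{-1}\|\eta\|,\qquad\Big\|\int_0^t|\eta|\,ds\Big\|\le2\lambda^{-1}\|\eta\|.$$

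Two further terms are exponentially small. First, $\eta$ is bounded and

$$\|\mathbf 1_{\{z\ge z_1\}}\|\le t_0\,e^{\lambda t_0-z_1^2/4t_0}.$$

Second, for small $\beta$, (A2) gives $|p^0|\le Ce^{\beta(z-z_1)+\beta^2t_0}$. On $\Omega$ we also have $Ge^{\lambda a}\le(4\pi a)^{-1/2}e^{-c_1z/8}$. Thus $\|p^0\mathbf 1_\Omega\|$ and $p^0(x_0,t_0)$ are $O(e^{-\beta x_0})$, after decreasing $\beta$.

It follows from (7.3) that

$$\|(n-\bar n)\mathbf 1_\Omega\|\le\frac{5\Lambda}\lambda\Big(\|(\chi-\bar\chi)\mathbf 1_\Omega\|+\|(n-\bar n)\mathbf 1_\Omega\|\Big)+O(e^{-\beta x_0}).$$

Since $\Lambda/\lambda\le8\varepsilon_0/\rho^2$, the term in $n-\bar n$ on the right can be absorbed. Evaluating (7.2) at $(x_0,t_0)$, we get

$$\Big|\int_0^{z_1}\!\big[K(z,a(z))-K(z,z/c)\big]dz\Big|\le\frac{80\varepsilon_0}{\rho^2}\,\|(\chi-\bar\chi)\mathbf 1_\Omega\|+O(e^{-\beta x_0}).\tag{7.4}$$

**The kernel.** Let $\kappa(x_0,z)$ be the mean of $K_a(z,\cdot)$ between $z/c$ and $a(z)$. By (7.1), the integrand on the left of (7.4) equals $\kappa\cdot(d(x_0)-d(x_0-z))$.

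The mean of $a^{-1/2}$ over an interval with endpoint $z/c$ is at most $2\sqrt{c/z}$. Put $\omega(z)=(\pi z)^{-1/2}\exp(-\rho z/(8\sqrt{M_0}))$. Then $\kappa\le c\,\omega(cz)$ and

$$\|(\chi-\bar\chi)\mathbf 1_\Omega\|\le\int_0^{z_1}c\,\omega(cz)\,|d(x_0)-d(x_0-z)|\,dz.$$

Since $c>1$ and $a(z)\le2z$, Lemma 10.1 shows that $\kappa>0$. This positivity is uniform in the parameters. Indeed, with $\tilde z=cz$ and $b=c^{-2}$, the quantity $\kappa/c$ is the mean of $K^b_a(\tilde z,\cdot)$ between $\tilde z$ and a point $\tilde a$, where

$$0\le b\le1,\qquad0\le\tilde a\le\tilde z\min\{2b^{-1/2},\sqrt{M_0}/\rho\}.$$

On this compact set of pairs $(b,\tilde a)$ the mean is continuous and positive; at $b=0$ we have $K^0_a=G$. Hence $\kappa\ge c\,\kappa_0(cz)$, where $0<\kappa_0\le\omega$ depends only on $\theta_0$ and $\Lambda_0$.

Finally, redefine $d$ to be constant for $x\le x_1$, and put $\kappa=c\,\omega(cz)$ for $z\ge z_1$. Since $d$ grows at most linearly, extending the integrals to $(0,\infty)$ costs $O(e^{-\beta x_0})$. For small $\varepsilon_0$, Lemma 10.3 applies in the variable $cx$. ∎

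## 8. Global stability of the front

**Theorem 8.1.** *For every $\theta_0<\frac12$ and $\Lambda_0\ge0$ there is $\varepsilon_0>0$ such that the following holds under* (H). *For any front-like data,* (3.1) *has a global solution without extinction. For every such solution there are $x_\infty\in\mathbb R$ and $C,\beta,\nu>0$ such that, with $\xi=x-ct-x_\infty$, for all $x\in\mathbb R$ and $t\ge1$:*

1. $|P-U(\xi)|+|Y-1+V(\xi)|+|T-hU(\xi)-(1-h)V(\xi)|\le Ce^{-\beta\xi-\nu t}$;
2. $|Y-1+V(\xi)|\le Ce^{-\nu t}$;
3. $|P-U(\xi)-S(t)(P_0+Y_0-1)|\le Ct^{-1/2}$.

*Proof.* Existence is Lemma 6.1. By Proposition 7.1, $\tau(x)=(x-x_\infty)/c+O(e^{-\beta x})$ for some $x_\infty$. Let bars now refer to the front with this shift, and define $p,q,\eta,p^0$ as before. Enlarge $x_1$ so that $q(0)=0$ for $x>x_1$.

Both burning regions lie in a set $\Omega=\{\xi\le C\}$. For $x>x_1$, the function $\chi-\bar\chi$ is supported at time $t$ in an interval $|\xi|\le Ce^{-\beta t}$.

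Let $\varphi=e^{-c\xi/2-\nu t}$ with $\nu$ small. Then $G*\varphi$ and $\int_0^t\varphi\,ds$ are at most $8c^{-2}\varphi$. We also have

$$G(z,a)\le(4\pi a)^{-1/2}e^{-cz/2+c^2a/4},\qquad |p^0|\le Ce^{-\beta x+\beta^2t}.$$

These bounds show that the contributions of $\chi-\bar\chi$, of the region $x\le x_1$, and of the initial data to $p$ and $q$ are at most $C\varphi$ on $\Omega$.

Let $\Phi(t)$ be the supremum of $|n-\bar n|/\varphi$ over $x>x_1$ and times up to $t$. It is finite, and (7.3) gives

$$\Phi\le C+24\Lambda c^{-2}\Phi\le C+48\varepsilon_0\Phi.$$

So $\Phi$ is bounded, and $|p|+|q|\le C\varphi$ on $\Omega$. Outside $\Omega$ we have $q=0$ and $|p|\le C\varphi+|p^0|$. Interpolation with the trivial bound $|p|+|q|\le C(1+t)$ proves assertion 1 for $P$ and $Y$. The estimate for $T$ follows because $W$ is bounded and vanishes for $x\ge L$.

Fix a small $\delta>0$. Where $\xi\ge-\delta t$, assertion 1 gives exponential decay of $q$ and $n-\bar n$. Where $\xi\le-\delta t$, both $Y$ and $\bar Y$ are at most $Ce^{-\delta t/c}$. This proves assertion 2 and shows that $\|n-\bar n\|_{L^\infty}\le Ce^{-\nu t}$.

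The remaining part of $\eta$ is $O(e^{-\nu t})$ in $L^1$. Hence $K_a*\eta=O(t^{-1/2})$ uniformly in $x$. Finally,

$$p^0=S(t)\big(P_0+Y_0-1-(\bar u-\bar v)(0)\big)+K_a(t)q(0),$$

and $U-V=-U'/c$ is integrable. This proves assertion 3. ∎

For the data (2.2), assertion 3 says that the pressure converges to the front uniformly on the whole line.

**Corollary 8.2.** *Let $1<\gamma\le3$. The conclusions of Theorem 8.1 hold in each of the following cases:*

- *stepwise kinetics, with $T_{ign}<\frac12(1-\gamma^{-1})$;*
- *the Arrhenius rate* (4.1), *with $T_{ign}<\frac12(1-\gamma^{-1})$ and $Z$ sufficiently small, depending on $\theta$ and $\sigma$;*
- *the Arrhenius rate with any $Z>0$, provided $T_{ign}\le\theta_*(Z,\sigma)(1-\gamma^{-1})$ for a suitable $\theta_*(Z,\sigma)>0$.*

The threshold in the first case is exact.

**Proposition 8.3.** *Let $h/2\le T_{ign}<h$. For every $F$, there are front-like data for which no fuel ever burns.*

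*Proof.* Take $W=0$, $Y_0=\mathbf 1_{\{x>0\}}$ and $P_0=x^2(4+x^2)^{-1}\mathbf 1_{\{x<0\}}$. For $x<0$,

$$P_0''+P_0=\frac{32-8x^2+8x^4+x^6}{(4+x^2)^3}>0,$$

so the data are front-like. As long as nothing burns, $u=S(t)P_0$. On bounded time intervals this function stays uniformly below $\frac12\le\theta$ for $x\ge0$. By uniform continuity, no point containing fuel can ignite. ∎

## 9. Conclusions and extension of the results

For stepwise kinetics and $\gamma\le3$, the front attracts all front-like data if and only if $T_{ign}<\frac12(1-\gamma^{-1})$. For the Arrhenius rate, it does so at low ignition temperature.

We have not computed $\varepsilon_0$. In particular, we do not claim that the numerical example $h=0.3$, $Z=6$, $\sigma=0.25$, $T_{ign}=0.003$ of [7] lies in our range. The smoothed rates used there are also outside our hypotheses.

The result extends to ignition by a hot spot of finite size.

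**Theorem 9.1.** *Assume* (H). *For every $L>0$ there is $\ell_0$ with the following property. Consider bounded data* (2.2) *with $T_0=0$ for $x\ge L$ and $T_0\ge T_{ign}$ on $[-\ell,0]$, where $\ell\ge\ell_0$. Then a solution without extinction exists, and assertion 1 of Theorem 8.1 holds for every such solution. If also $T_0=0$ for $x\le-\ell-L$, the reflected estimate holds for a second front moving to the left.*

*Proof.* In the proof of assertion 1, condition (A3) was used only in Section 6.3. We show that Proposition 6.3 remains true.

In place of (6.6) we have $u\ge S(t)\mathbf 1_{[-\ell,0]}-C/t$, with $C$ depending only on $M$. So there is $t_L$, independent of large $\ell$, by which all of $[-\ell,L+1]$ has ignited.

The only new terms come from sources in $x'<-\ell$. Their contributions to $E$, $E_t$ and $J$ at a point with $x\ge L$ are at most

$$Ct\exp\big(-(x+\ell)^2/16t\big).\tag{9.1}$$

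Choose $t_1$, independently of $\ell$, so that the other errors in Steps 1–4 are small for $t\ge t_1-2\theta/\alpha_0$. Let $\mu=\rho\theta^{-1/2}$. Suppose that $X(t)-\mu t$ is nondecreasing on $[t_1,\bar t]$; this is trivially true for $\bar t=t_1$.

For $t\in[t_1,\bar t+1]$, the points $x\ge X(t)-1$ satisfy $x\ge\mu(t-t_1-1)$. For large $\ell$, (9.1) is therefore small at these points during the time interval $[t-2\theta/\alpha_0,t]$, uniformly in $\bar t$. Step 2 then gives (6.9) for $X(t)-1\le x\le X(t)$, which is all that Step 3 uses. Step 4 extends the monotonicity to $[t_1,\bar t+1]$.

By induction, $\mu$ is admissible. Hence (9.1) is $o(1)$ near the interface, and Step 5 applies unchanged. The last assertion follows by reflection. ∎

## 10. Appendix

### 10.1. Kernel estimates

For $z>0$ put $\mathcal R=K/G$ and $\mathcal S=k/G$. Substituting $s=at^2$ in the definition of $K$ gives

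$$\mathcal R=2a\int_0^1e^{-a\mathcal U}dt,\qquad\mathcal S=2a\int_0^1\frac{\zeta}{t^2}\,e^{-a\mathcal U}dt,\qquad\mathcal U=(1-t^2)\Big(1+\frac{\zeta^2}{t^2}\Big).$$

Since $\mathcal U\ge1-t$,

$$0\le\mathcal R\le\min(2a,2).\tag{10.1}$$

Now take $\mathcal U\in(0,\infty)$ as the variable of integration. Then $\mathcal R$ and $\mathcal S$ are the averages of $t^3/(t^4+\zeta^2)$ and $\zeta t/(t^4+\zeta^2)$ with respect to $ae^{-a\mathcal U}d\mathcal U$. Maximizing over $t$ gives

$$\mathcal R\le0.57\,\zeta^{-1/2},\qquad\mathcal R+\mathcal S\le\zeta^{-1/2},\qquad|\mathcal R-\mathcal S|\le(8\zeta)^{-1/2}.\tag{10.2}$$

**Lemma 10.1.** *Let $z>0$. Then $K_a(z,a)>0$ for $0<a\le z$, and $K(z,a)>K(z,z)$ for $z<a\le2z$.*

*Proof.* For $a\le z$ we have $\zeta\ge\frac12$, so $K\le0.81\,G$. This proves the first assertion.

For the second, recall that $K_a=G-K$ and that $G(z,\cdot)$ is unimodal. It therefore suffices to show that $G(z,2z)>K(z,z)$.

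If $z\ge1.1$, then $G(z,2z)/G(z,z)=e^{z/8}/\sqrt2>0.81$. If $z\le1.1$, use $1-e^{-z}\le\sqrt{z/2}$ and $\max_sG(z,s)=(z\sqrt{2\pi e})^{-1}$. These give $K(z,z)/G(z,2z)\le\sqrt{2/e}\;e^{z/8}<1$. ∎

**Lemma 10.2.** *Let $0\le\mu\le\frac12$, and let $z:(0,\infty)\to[0,\infty]$ be measurable with $z(a)\ge\mu a$. Then*

$$\int_0^\infty\Big[\zeta G-\mu K_a+\mu\big(\tfrac12e^{-a}-k\big)\Big](z(a),a)\,da\ge0.$$

*Proof.* We may assume $\mu>0$. Since $\zeta/\mu\ge\max(\frac12,2\zeta)$, the integrand is at least $\mu\Psi$, where

$$\Psi=\big(\max(\tfrac12,2\zeta)-1\big)G+K-k+\tfrac12e^{-a}.$$

We show that $\int_0^\infty\inf_z\Psi\,da>0$. A subscript $\circ$ denotes the value on the ray $z=a/2$, where $\zeta=\frac14$.

**(i) The range $a\ge2$.** By (6.1),

$$\frac{\Psi_a+\Psi}{G}=\begin{cases}\frac12-\zeta-\frac12\zeta^2+\frac1{4a},&\zeta<\frac14,\\[2pt]2\zeta^3-\zeta^2+\zeta+\frac{1-6\zeta}{2a},&\zeta>\frac14.\end{cases}$$

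The first expression is positive. For $a\ge2$, the second is at least $\frac14(2\zeta-1)^2(2\zeta+1)$. So $e^a\Psi$ is nondecreasing in $a$, and

$$\int_2^\infty\inf_z\Psi\,da\ge\inf_z\Psi(z,2).$$

**(ii) The range $\zeta\le\frac14$.** Put $y=\zeta/t$ and $\Pi=2(1-t)(1+y)$. Integration by parts gives

$$\mathcal R+\mathcal S=a^2\int_0^\infty e^{-a\mathcal U}\,\Pi\,d\mathcal U,\qquad\text{where}\quad\frac\Pi{\mathcal U}=\frac2{1+t}\cdot\frac{1+y}{1+y^2}.$$

We claim that $\Pi\ge(1+\zeta/2)\min(\mathcal U,4)$. There are four cases.

- If $t\ge\frac79$, then $y<0.4$ and $\Pi/\mathcal U\ge1+y/2$.
- If $t\le\frac79$ and $y\le1$, then $\Pi/\mathcal U\ge\frac98$.
- If $1\le y\le\frac53$, then $t\le\frac14$ and $\Pi/\mathcal U\ge\frac85\cdot\frac{12}{17}>\frac98$.
- If $y\ge\frac53$, then $t\le\frac3{20}$ and $\Pi>\frac92$.

Consequently

$$\mathcal R+\mathcal S\ge(1+\zeta/2)(1-e^{-4a}).\tag{10.3}$$

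Thus $\Psi_z=G\,(1+\zeta/2-\mathcal R-\mathcal S)\le\frac98G(0,a)e^{-4a}$. Integrating up to $z=a/2$ gives

$$\Psi\ge\Psi_\circ-e_1,\qquad e_1(a)=\tfrac9{32}\sqrt{a/\pi}\;e^{-4a}.$$

**(iii) The range $\frac14\le\zeta\le0.72$, $a\le2$.** By (10.2),

$$\Psi_z=G\big(1+a^{-1}+\zeta-2\zeta^2-\mathcal R-\mathcal S\big)\ge-G\,\big(j(\zeta)-a^{-1}\big),$$

where $j(\zeta)=\zeta^{-1/2}-1-\zeta+2\zeta^2$. This function is convex, with $j(\frac14)=\frac78$, $j(\frac5{12})<\frac12$ and $j(0.72)<\frac12$. Hence

$$\int_{1/4}^{0.72}(j-a^{-1})_+\,d\zeta\le\tfrac1{12}\big(\tfrac78-a^{-1}\big)_+.$$

Since $dz=2a\,d\zeta$ and $G\le G_\circ$,

$$\Psi\ge\Psi_\circ-e_2,\qquad e_2(a)=G_\circ\,(7a-8)_+/48.$$

**(iv) The range $\zeta\ge0.72$, $a\le2$.** By (10.2),

$$\Psi-\tfrac12e^{-a}=G\,(2\zeta-1+\mathcal R-\mathcal S)\ge0.$$

On the ray, the function averaged in $\mathcal R-\mathcal S$ is at most $2^{-1/2}$, and it is positive only for $\mathcal U<\frac{15}{16}$. Using $e^{-x}\ge e^{-3/2}(\frac52-x)$, we find

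$$\Psi_\circ-\tfrac12e^{-a}\le G_\circ\big(2^{-1/2}(1-e^{-15a/16})-\tfrac12\big)\le G_\circ\,(0.148a-0.187)\le e_2.$$

So again $\Psi\ge\Psi_\circ-e_2$.

**(v) Integration along the ray.** By (6.1),

$$\Psi_\circ=\tfrac15(6k_\circ-2K_\circ)'+\tfrac15G_\circ+\tfrac12e^{-a}.$$

Also $k_\circ(0+)=\frac12$, $K_\circ(0+)=0$, and $\int_0^2G_\circ\,da=2\operatorname{erf}(8^{-1/2})$. With $G,K,k$ now evaluated at $(z,a)=(1,2)$, we obtain

$$\int_0^2\Psi_\circ\,da+\Psi_\circ(2)=\frac{3K+k}5-\frac G2+\frac25\operatorname{erf}(8^{-1/2})-\frac1{10}.$$

The error terms satisfy

$$\int_0^2e_1\le\frac9{512},\qquad\int_0^2e_2\le\frac14\cdot\frac3{56},\qquad e_1(2)\le e_2(2)=\frac G8.$$

The two integrals sum to less than $0.031$.

The function $G(1,s)$ decreases for $s\ge\frac12$, so $K\ge(1-e^{-3/2})G$. Together with (10.3), this gives $3K+k\ge2.67\,G$. Finally, $G<0.177$ and $\operatorname{erf}(8^{-1/2})>0.3829$. Combining (i)–(v),

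$$\int_0^\infty\inf_z\Psi\,da\ge0.053-(0.625-0.534)(0.177)-0.031>0.\qquad∎$$

### 10.2. A renewal lemma

**Lemma 10.3.** *Let $0<\kappa_0\le\omega$ be measurable on $(0,\infty)$, and let $\omega$ have a finite exponential moment. There is $\varepsilon_1>0$, depending only on $\kappa_0$ and $\omega$, with the following property. Let $d$ be measurable, locally bounded and constant near $-\infty$. Suppose that $\kappa_0(z)\le\kappa(x,z)\le\omega(z)$ and that, for large $x$,*

$$\Big|\int_0^\infty\kappa(x,z)\big(d(x)-d(x-z)\big)dz\Big|\le\varepsilon_1\int_0^\infty\omega(z)\,|d(x)-d(x-z)|\,dz+Ce^{-\beta x}.$$

*Then $d$ converges exponentially as $x\to\infty$.*

*Proof.* For each large $x$, there is $\tilde\kappa$ with $|\tilde\kappa-\kappa|\le\varepsilon_1\omega$ such that

$$\int\tilde\kappa\,(d(x)-d(x-z))\,dz=O(e^{-\beta x}).$$

For $b>0$ let $s(x)=b\int_0^\infty e^{-bz}d(x-z)\,dz$ and $f=d-s$. Then $s'=bf$. Writing $\kappa^\#(z)=\int_z^\infty\kappa$, we obtain

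$$f(x)\int\tilde\kappa\,dz=\int(\tilde\kappa-b\tilde\kappa^\#)\,f(x-z)\,dz+O(e^{-\beta x}).\tag{10.4}$$

Next,

$$\int|\kappa-b\kappa^\#|\le\int\kappa-b\int z\kappa_0+2b\int(\omega^\#-\kappa_0/b)_+.$$

The last integral tends to zero as $b\to0$, by dominated convergence. Fix $b$ so that the right side is at most $\int\kappa-2\delta$, with $\delta>0$ depending only on $\kappa_0$ and $\omega$. For small $\varepsilon_1$ and small $\beta'\in(0,\beta]$,

$$\int|\tilde\kappa-b\tilde\kappa^\#|\,e^{\beta'z}dz\le\int\tilde\kappa-\delta,\qquad\delta\le\int\tilde\kappa\le2\int\omega.$$

Let $A(x)=\sup_{x'\le x}e^{\beta'x'}|f(x')|$, which is finite. By (10.4), there is $\delta'>0$ such that $e^{\beta'x}|f(x)|\le(1-\delta')A(x)+C$ for large $x$. Hence $A$ is bounded. Thus $f$ and $s'$ decay exponentially, and $d=s+f$ converges exponentially. ∎
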